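# Cross-Sectional HIV Incidence Estimation without Calibration of the Recency Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recency test turns a cross-sectional survey into an estimate of HIV incidence, provided that the test has been calibrated on subjects with known infection dates and that incidence has been constant. The survey itself cannot confirm either condition. In this paper, we show that both can be removed by measuring the biomarker once more in the HIV-positive participants. With a randomized delay before the retest, current incidence, its recent history and the whole calibration curve are identified, for a broad class of noisy tests. For tests that order infection durations up to a constant factor, we attain the minimax rate $N^{-s/(2s+1)}$ at every smoothness $s$ of the incidence curve, which is the rate available if every infection date were known. For one short fixed delay and an unknown exponential trend, we derive the semiparametric efficiency bound over all uses of the readings and construct an estimator that attains it. We end with examples and a discussion of the main restriction, that the survey must not alter the biomarker before the retest.

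*Abbreviations:* FRR, false-recent rate; MDRI, mean duration of recent infection.

## 1 Introduction

HIV incidence is needed to monitor the epidemic and to judge prevention programs. Measuring it directly requires following a large HIV-negative cohort. Cross-sectional estimation, introduced by Brookmeyer and Quinn (1995), instead counts the HIV-positive subjects in one survey whose biomarkers suggest recent infection.

Two estimators are standard. Let $N_{neg}$, $N_{pos}$ and $N_{rec}$ be the numbers of HIV-negative, HIV-positive and test-recent subjects. The snapshot estimator of Kaplan and Brookmeyer (1999) is
$$\frac{N_{rec}}{N_{neg}\,\widehat\mu},\tag{1}$$
where $\mu$ is the mean window period. The adjusted estimator of Kassanjee et al. (2012) is
$$\frac{N_{rec}-N_{pos}\widehat\beta}{N_{neg}(\widehat\Omega-\widehat\beta T^*)},\tag{2}$$
where $\Omega$ and $\beta$ are the MDRI and FRR for a duration cutoff $T^*$.

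Gao and Bannick (2021) set out the assumptions behind (1) and (2). They showed that both estimators are biased when incidence changes, and that (2) is sensitive to the population in which the FRR was estimated. They also asked how the readings could be used without dichotomizing them, and how $T^*$ affects performance. Later methods account for treatment (Fellows et al., 2022), prior test results (Bannick et al., 2023), heterogeneity (Wang et al., 2023) and selective attendance (Pan et al., 2024). All take the calibration from an external study, although test characteristics depend on the population (Kassanjee et al., 2016). When incidence varies, the usual target is only a weighted average of its past values (McWalter and Welte, 2008).

The closest earlier work is the augmented design of Wang and Lagakos (2010) and Claggett et al. (2012). It follows test-recent subjects forward in order to estimate the characteristics of a binary test internally, under constant incidence. Reading a birth rate from a flow through a state space is also an old idea in other fields. Examples are the growth balance method in demography (Brass, 1975), the pulsar current in astronomy (Phinney and Blandford, 1981; Vivekanand and Narayan, 1981) and ergodic rate analysis in cell biology (Kafri et al., 2013). Our identification argument is related to multichannel blind deconvolution (Xu et al., 1995), and our efficiency problem to that of bivariate laws with equal marginals (Peng and Schick, 2005).

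In this paper, we retest each HIV-positive subject once. No HIV-negative subject is followed, no infection date is known and no calibration study is used. We prove identification with an unrestricted trend and an unknown FRR (Theorem 1), the rate of an oracle who knows the infection dates (Theorem 2), and exact efficiency for a single short delay (Theorem 3). To our knowledge, no earlier result in this literature gives current incidence when both the calibration and the trend are unrestricted. Proofs are in Sections S1–S3.

## 2 Theoretical Model

### 2.1 Notation

Draw a subject from the population that is eligible at the survey time $t$. Let $Z=1$ if the subject is HIV-negative, and write $q=\Pr(Z=1)\in(0,1)$ and $p=1-q$. An HIV-positive subject has an unobserved infection duration $U$. Define $f$ by $\Pr(Z=0,U\in du)=f(u)\,du$. The current incidence, as defined by Gao and Bannick (2021), is
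$$\lambda=f(0)/q .$$

The assay gives a reading in a Euclidean space, so it may combine several biomarkers. Let $K_u$ be the law of the reading at duration $u$, measurement error included. Let $K_-$ be its law among HIV-negative subjects. The family $\{K_u\}$ is the calibration, and it is unknown throughout. For a test-recent region $\mathcal R$, the usual test-recent probability is $K_u(\mathcal R)$. We write $\xi(h)=\int h\,d\xi$ and $(\kappa*f)(u)=\int_0^u\kappa(v)f(u-v)\,dv$.

### 2.2 Cross-Sectional Sample with One Retest

We sample $N$ independent subjects and record $Z$ and the reading $M_0$. Each HIV-positive subject gives a second reading $M_D$ at time $t+D$. The investigator chooses the delay $D$ independently of the subject.

**Assumption A.** Given $U=u$, the reading $M_d$ has law $K_{u+d}$, for $d=0$ and for every delay $d$ that is used.

This extends to the second visit the usual assumption that test behavior depends on duration alone. The dependence between a subject's two readings is arbitrary. The data identify the measures
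$$Q_-(h)=E\{Zh(M_0)\}=qK_-(h),\qquad Q_d(h)=E\{(1-Z)h(M_d)\}=\int_0^\infty f(u)K_{u+d}(h)\,du.\tag{3}$$

Both factors in the last integral are unknown. The following identity separates them. Let $\phi$ be a bounded function on $[0,\infty)$ with bounded support. For $x>0$ put
$$G(d)=\int_0^\infty f(u)\phi(u+d)\,du,\qquad \Delta(d)=\frac{G(d)-G(d+x)}{x}.$$
For any number $a$ and locally bounded function $\kappa$, put $e=f-a-\kappa*f$. By Fubini's theorem,
$$G(d)-\int_0^\infty\kappa(v)G(d+v)\,dv=\int_0^\infty\{a+e(u)\}\phi(u+d)\,du .$$
Subtracting the case $d=x$ from the case $d=0$ gives the *balance equation*
$$\Delta(0)-\int_0^\infty\kappa(v)\Delta(v)\,dv=\frac ax\int_0^x\phi(u)\,du+\frac1x\int_0^\infty e(u)\{\phi(u)-\phi(u+x)\}\,du.\tag{4}$$

We can always make $e$ vanish. If $f$ is Lipschitz on $[0,T^*]$ and $f(0)>0$, the Volterra equation $f'=f(0)\kappa_0+\kappa_0*f'$ has a unique bounded solution. Integrating it gives
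$$f=f(0)+\kappa_0*f\quad\text{on }[0,T^*].\tag{5}$$

Now take $\phi(u)=K_u(h)$, so that $G(d)=Q_d(h)$ is observable. With $(a,\kappa)=(f(0),\kappa_0)$, equation (4) is *linear* in the unknowns. It involves the calibration only at durations near zero, where the biomarker has not yet responded. Each function $h$ supplies one such equation.

### 2.3 Assumptions for Identification

Fix known numbers $0\le\delta<T^*$.

**Assumption B.1.** $K_u=K_-$ for $0\le u<\delta$.

**Assumption B.2.** $K_u=K_\infty$ for $u\ge T^*$, where $K_\infty$ is unknown.

**Assumption B.3.** $K_u\to K_\delta=K_-$ weakly as $u\downarrow\delta$. Distinct probability distributions $\xi$ on $[\delta,T^*]$ give distinct mixtures $\int K_u\,\xi(du)$.

The number $\delta$ is the lag before the biomarker starts to respond, and $\delta=0$ is allowed. Assumption B.2 is the constant-tail condition of the adjusted estimator, applied to every test-recent region. The second part of Assumption B.3 says that a *perfectly calibrated* version of the test would determine the distribution of durations on $[\delta,T^*]$.

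For example, let the reading be $S\,y(U)+\varepsilon$, and $\varepsilon$ for an HIV-negative subject. Here $y$ is continuous, zero up to $\delta$, strictly increasing on $[\delta,T^*]$ and constant afterwards. The amplitude $S>0$ is bounded, the error $\varepsilon$ has any distribution, and $S,\varepsilon,U$ are independent. Dividing characteristic functions near zero recovers the moments of $S\,y(U)$, and hence the law of $y(U)$. So Assumptions B.1–B.3 hold, and the analyst need not know $y$ or the law of $S$.

**Theorem 1.** *Suppose that Assumptions A and B.1–B.3 hold, that $f$ is Lipschitz on $[0,T^*]$ with $f(0)>0$, and that $D$ is uniform on $[0,T^*]$.*

1. *The distribution of the data determines $\lambda$, the function $f$ on $[0,T^*-\delta]$, the law $K_\infty$, and $K_u$ for almost every $u$. In particular, it determines the MDRI and FRR of every test-recent region.*
2. *Given an upper bound for $f(0)$ and $|\kappa_0|$, the minimum-distance estimator of Section S1 is consistent for $\lambda$, and uniformly consistent for $f$ on $[0,T^*-\delta]$.*
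3. *Without the retest, the data are compatible with every positive value of $\lambda$.*

**Remark 1.** Suppose also that a subject's readings form a time-homogeneous Markov process, that $f>0$ on $[0,T^*]$, and that long infections occur. Then delays drawn uniformly from an arbitrarily short interval $(0,\epsilon)$ suffice for part 1. The pairs of readings determine the transition kernel $P_v$, $Q_0$-almost everywhere, for almost all $v<\epsilon$. Since $Q_d\ll Q_0$ and $Q_{d+v}=Q_dP_v$, they determine every $Q_d$.

### 2.4 Rate of Estimation with an Unrestricted Trend

We next ask how much precision is lost by not knowing the calibration. Fix $s>0$, $R\ge1$ and $L\ge4$, and let $\ell=\lceil s\rceil-1$. In this subsection, Assumptions B.1–B.3 are not needed.

**Assumption C.1.** The reading is real-valued. For some unknown continuous, strictly increasing function $\chi$, the law $K_u$ is concentrated on $[\chi(u/R),\chi(Ru)]$ when $u\le1$, and on $[\chi(1/R),\infty)$ when $u>1$.

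**Assumption C.2.** $q\ge1/L$. On $[0,1]$, $f\ge 1/L$, the derivatives of $f$ of orders $0,\dots,\ell$ are bounded by $L$, and $f^{(\ell)}$ is Hölder of order $s-\ell$ with constant $L$.

Assumption C.1 says that readings put short durations in the right order when the durations differ by a large enough factor. It gives no time scale for the assay, because $\chi$ is unknown. It also requires no smoothness of $K_u$, either in $u$ or in the reading.

The estimator uses (4) with $\ell+1$ thresholds, placed at geometrically spaced low quantiles of the first reading. It replaces $\kappa_0$ by a polynomial and solves the resulting linear system for $f(0)$. The spacing makes this system invertible whatever the calibration is.

**Theorem 2.** *Let $\mathcal P$ be the class of all populations and tests satisfying Assumptions A, C.1 and C.2. There are a design with delays at most $CN^{-1/(2s+1)}$ and an estimator $\widehat\lambda$, both depending only on $(N,s,R,L)$, such that*
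$$\sup_{\mathcal P}E(\widehat\lambda-\lambda)^2\le CN^{-2s/(2s+1)} .$$
*For large $N$, every estimator has maximum risk at least $cN^{-2s/(2s+1)}$, even if the test is known and every duration $U$ is observed. The positive constants $c,C$ depend only on $(s,R,L)$.*

Thus, for these tests, neither calibration nor exact infection dates would improve the rate.

### 2.5 Efficient Estimation with One Short Delay

The simplest design retests everyone after the same short delay $D=\delta>0$. We keep Assumptions A and B.1, with $\delta$ now any known lower bound on the response lag. Let $T^*=n\delta$ for an integer $n$.

**Assumption D.1.** $f(u)=f(0)r^{u/\delta}$ on $[0,T^*]$, with $f(0)>0$ and $r>0$ unknown. Beyond $T^*$, $f$ is arbitrary with positive integral.

**Assumption D.2.** Readings in a prespecified mature region are recorded as one symbol $\circ$. Every subject with duration at least $T^*$ reads $\circ$.

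**Assumption D.3.** The restrictions of $Q_-$ and $Q_\delta$ to readings other than $\circ$ are linearly independent.

Assumption D.1 covers constant incidence in a closed population, and exponentially changing incidence at constant prevalence. It remains true if infected subjects leave the eligible population at an unknown constant excess rate. Assumption D.2 is the tail condition of the snapshot estimator, and it allows readings to move backward before $T^*$. Assumption D.3 is a rank condition that separates the trend from the level.

Put $g(r)=\int_0^\delta r^{u/\delta}du$ and $\eta=\lambda g(r)$. For any $h$ with $h(\circ)=0$, equation (3) gives
$$Q_0(h)-rQ_\delta(h)=\int_0^\delta f(u)K_u(h)\,du+\int_\delta^\infty\{f(u)-rf(u-\delta)\}K_u(h)\,du=\eta Q_-(h).\tag{6}$$
The second integral is zero because at each duration one of its factors vanishes. Therefore
$$m_h(\eta,r)=(1-Z)\{h(M_0)-rh(M_\delta)\}-\eta Zh(M_0)$$
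has mean zero. Any pair of functions $(h_1,h_2)$ gives two linear estimating equations for $(\eta,r)$, and then $\widehat\lambda=\widehat\eta/g(\widehat r)$.

To describe the best choice, define
$$V=\inf\Big\{E\,m_h(\eta,r)^2:\ h(\circ)=0,\ \ Q_-(h)=\frac1{g(r)},\ \ Q_\delta(h)=-\frac{\lambda g'(r)}{g(r)}\Big\},\tag{7}$$
where $h$ ranges over $L^2(Q_-+Q_0+Q_\delta)$. The point of the next theorem is that no other use of the two readings improves on (7).

**Theorem 3.** *Consider the model defined by Assumptions A, B.1 and D.1–D.3, with $D=\delta$. At every distribution in this model:*

1. *The infimum in (7) is attained, and the minimizing $m_h$ is the efficient influence function for $\lambda$. The law $\mathcal N(0,V)$ is a local asymptotic minimax lower bound for every subconvex loss.*
2. *The estimator of Section S3.2 is asymptotically linear with this influence function. Hence $\sqrt N(\widehat\lambda-\lambda)\to\mathcal N(0,V)$ in distribution, and $V$ is consistently estimated.*

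*If $r$ is known, the same statements hold with the last constraint in (7) deleted, and with Assumption D.3 replaced by $K_-\{\circ\}<1$.*

No smoothness condition or restriction on the number of biomarkers is needed. The bound is computed with $T^*$ known, but the estimator does not use $T^*$. In this design, knowing the cutoff therefore has no first-order value.

**Remark 2.** With one fixed delay, the exponential form cannot be exchanged for another shape, even a known one. Suppose that $\int_{k\delta}^{(k+1)\delta}f=\theta w_k$ for $k<n$, with known $w_k>0$. Take a binary test that is mature exactly from duration $j\delta$ on, where the random $j$ has full support on $\{1,\dots,n\}$. Besides $q$, the data determine only $\theta E(w_{j-1})$ and $\theta E(w_0+\dots+w_{j-2})$. These determine $\theta$ only if
$$1=c_1w_{j-1}+c_2(w_0+\dots+w_{j-2})\quad\text{for all }j$$
for some $c_1,c_2$. Otherwise a small perturbation of the measure $\theta\Pr(j\in\cdot)$ changes its mass and preserves both quantities. Taking $j=1$ gives $c_1\ne0$, and differencing in $j$ shows that $w_k$ is geometric.

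### 2.6 Violation of the Tail Assumption

The first equality in (6) holds for every $f$, so its second integral is the exact bias of the estimating equation. A duration contributes only if the trend is misspecified there *and* $K_u(h)\neq0$.

For a direct comparison with (2), suppose that $f$ is constant on $[0,T^*]$ and that Assumption B.2 replaces Assumption D.2. With $r=1$, the estimator is
$$\widehat\lambda=\frac{\sum_{i:Z_i=0}\{h(M_{0i})-h(M_{\delta i})\}}{\delta\sum_{i:Z_i=1}h(M_{0i})}.\tag{8}$$
Let $K_-(h)=1$ and $K_\infty(h)=\beta$. Since $\int_{T^*}^\infty\{f(u)-f(u-\delta)\}\,du=-\delta f(0)$, estimator (8) converges to $\lambda(1-\beta)$, whatever the earlier history of the epidemic.

If the same FRR is overlooked in (2), the limit is
$$\lambda\Big\{1+\beta\,\frac{p-f(0)T^*}{f(0)\Omega}\Big\}.$$
In the constant-incidence setting of Gao and Bannick (2021), with their assay 1B, we have $\lambda=0.032$, $p=0.29$, $T^*=2$ years, $\Omega=98$ days and $\beta=1.4\%$. The relative bias is then $+56\%$ for (2) and $-1.4\%$ for (8).

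## 3 Examples

To put Theorem 3 on a familiar scale, take $r=1$ known. Suppose that all readings in an immature region are recorded as $\bullet$, and that $K_-\{\bullet\}=1$. Then (7) becomes
$$V=\frac{\lambda^2}{q}+\frac{\lambda}{q\,\mu_{\rm eff}},\qquad \frac1{\mu_{\rm eff}}=\min_{h(\bullet)=1,\ h(\circ)=0}\ \frac1{\delta^2}\int_0^{T^*}E\big[\{h(M_0)-h(M_\delta)\}^2\mid U=u\big]\,du.\tag{9}$$
This is the asymptotic variance of a perfectly calibrated snapshot estimator with mean window period $\mu_{\rm eff}$.

The minimization is Dirichlet's principle (Doyle and Snell, 1984). Join each two readings by a conductance equal to the expected number of $\delta$-step transitions between them per infection. Then $\mu_{\rm eff}/\delta$ is the effective resistance between $\bullet$ and $\circ$.

### 3.1 Binary and Staged Tests

For a binary test, $\mu_{\rm eff}\le\delta$, because each infection makes at least one transition. Suppose instead that every subject passes in order through $J$ stages before $\circ$, never skipping a stage between visits. The resistances are then in series, and
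$$\mu_{\rm eff}=J\delta$$
whatever the times spent in the stages. Using all the stages multiplies the equivalent window period by exactly $J$.

### 3.2 A Continuous Biomarker

Let the reading at duration $u$ be $u/S+\varepsilon$, where the bounded maturation time $S\ge s_0$ varies between subjects. The errors are independent of $S$ and across visits, with mean zero, variance $\sigma^2$ and $|\varepsilon|\le\varepsilon_0$. Record $\bullet$ at or below $a=\delta/s_0+\varepsilon_0<1$, and $\circ$ at or above 1.

Take $h$ linear between $a$ and 1. Its increment is at most $|\delta/S+\varepsilon'-\varepsilon|/(1-a)$ in absolute value, and is zero once $u\ge(1+\varepsilon_0)S$. Hence
$$\mu_{\rm eff}\ge\frac{(1-a)^2}{(1+\varepsilon_0)\{E(1/S)+2\sigma^2E(S)/\delta^2\}} .$$
Without error, a subject's increments integrate to $\delta$ over $[0,S]$, so the Cauchy–Schwarz inequality gives $\mu_{\rm eff}\le1/E(1/S)$. In that case $\mu_{\rm eff}$ tends to the harmonic mean of $S$ as $\delta\to0$. The information does not vanish with the delay.

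Table 1 gives illustrative values. They are calculated from these bounds and are not fitted to an assay.

| Method | Equivalent window period (days) |
|---|---|
| Snapshot estimator, perfect calibration | 180 |
| No calibration, no error, $\delta\to0$ | 164 |
| No calibration, no error, $\delta=14$ days | at least 116 |
| No calibration, error uniform on $\pm0.05$, $\delta=14$ days | at least 78 |
| No calibration, binary test, $\delta=14$ days | at most 14 |

**Table 1:** Equivalent window periods when $S$ is uniform between 90 and 270 days and $r=1$ is known.

## 4 Discussion

We have shown that one retest of the HIV-positive subjects can replace both the external calibration study and the assumption of constant incidence. The reason is that the retest moves every duration forward by a known amount. This supplies the time scale that a single visit lacks.

The main restriction is Assumption A. A survey leads to diagnosis, and treatment can change a recency biomarker. Treatment should not be postponed for a retest, so the delay must be short enough that the biomarker is not yet affected. Whether a given assay allows this is an empirical question. Theorem 1 uses delays up to $T^*$, so outside the setting of Remark 1 it applies directly only to biomarkers or infections whose course is unchanged by diagnosis. Assumption A also requires that remaining eligible be unrelated to the reading, given the duration.

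The design of Theorem 3 is the one closest to practice. The examples suggest that it should be used with quantitative readings, since dichotomizing can discard most of the information. They also suggest that assay repeatability matters more as the delay shrinks. An unknown trend adds a constraint to (7), so it can only increase the variance above (9).

Some questions remain open. Theorem 2 is a statement about rates, and the constants in our construction are large. For general noisy tests with an unrestricted trend, we proved consistency but not an optimal rate. The theorems are asymptotic, and the methods have not been evaluated on assay data.

## S1 Proof of Theorem 1

### S1.1 The Estimator

Put $T_0=T^*-\delta$ and $k_u=K_{\delta+u}-K_\infty$. Then $k_0=K_--K_\infty$, and $k_u=0$ for $u\ge T_0$. Since $Q_{T^*}=pK_\infty$,
$$H_d:=Q_{\delta+d}-Q_{T^*}=\int_0^\infty f(u)k_{u+d}\,du ,$$
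and $H_d=0$ for $d\ge T_0$.

Fix continuous functions $h_1,h_2,\dots$, bounded by 1, that separate finite signed measures. Set $\|\xi\|=\sum_j2^{-j}|\xi(h_j)|$. Let $L$ bound $f(0)$ and $|\kappa_0|$, and let
$$\Theta=\{(a,\kappa):|a|\le L,\ |\kappa|\le L\text{ on }[0,T_0]\}.$$
With $\Delta_d=(H_d-H_{d+x})/x$, define
$$\mathcal E_x(a,\kappa)=\Delta_0-\int_0^{T_0}\kappa(v)\Delta_v\,dv-ak_0 .$$
Apply (4) with $\phi(u)=k_u(h)$ and shift the variable in its last term. For $x<T_0$ and $e=f-a-\kappa*f$, this gives
$$\mathcal E_x=a\Big(\frac1x\int_0^xk_u\,du-k_0\Big)+\frac1x\int_0^xe(u)k_u\,du+\int_x^{T_0}\frac{e(u)-e(u-x)}x\,k_u\,du.\tag{S1}$$
By (5) and Assumption B.3, $\|\mathcal E_x(f(0),\kappa_0)\|\to0$ as $x\to0$.

Divide $[0,T^*]$ into $m=\lceil N^{1/4}\rceil$ equal bins. Let $\widehat Q_d(h)$ be $m/N$ times the sum of $h(M_D)$ over HIV-positive subjects whose delay lies in the bin of $d$. For $|h|\le1$,
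$$Q_d(h)=pK_\infty(h)+\int_d^{T^*}f(v-d)(K_v-K_\infty)(h)\,dv$$
is Lipschitz in $d$, uniformly in $h$. Each bin estimate has variance at most $m/N$, so
$$E\sup_d|\widehat Q_d(h)-Q_d(h)|\le C/m+m/\sqrt N=O(N^{-1/4}).$$

Estimate $K_-$ and $p$ empirically, and $K_\infty$ by $\widehat Q_{T^*}/\widehat p$. With $x=N^{-1/8}$, the plug-in criterion satisfies $\sup_\Theta\|\widehat{\mathcal E}_x-\mathcal E_x\|=O_P(N^{-1/8})$.

Let $(\widehat a,\widehat\kappa)$ minimize the convex function $\|\widehat{\mathcal E}_x\|$ over $\Theta$, to within $1/N$. Put $\widehat\lambda=\widehat a/\widehat q$, and let $\widehat f$ solve $\widehat f=\widehat a+\widehat\kappa*\widehat f$. Comparison with $(f(0),\kappa_0)$ gives $\|\mathcal E_x(\widehat a,\widehat\kappa)\|\to0$ in probability.

### S1.2 Consistency and Identification

We claim that if $x_i\to0$, $(a_i,\kappa_i)\in\Theta$ and $\|\mathcal E_{x_i}(a_i,\kappa_i)\|\to0$, then $e_i=f-a_i-\kappa_i*f$ tends to zero uniformly on $[0,T_0]$.

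The $e_i$ are uniformly bounded and uniformly Lipschitz, since $(\kappa*f)'=f(0)\kappa+\kappa*f'$. It therefore suffices to show that every uniform subsequential limit $e$ is zero. Along such a subsequence, the functions
$$I(u>x_i)\{e_i(u)-e_i(u-x_i)\}/x_i$$
are uniformly bounded, and their integrals over $[0,y]$ tend to $e(y)-e(0)$. So they converge weak-$*$ to $e'$. Passing to the limit in (S1) gives
$$e(0)k_0+\int_0^{T_0}e'(u)k_u\,du=0 .$$

Consider the signed measure on $[\delta,T^*]$ with an atom $e(0)$ at $\delta$, density $e'(\cdot-\delta)$, and an atom $-e(T_0)$ at $T^*$. It has total mass zero, and the last display says that its mixture of the $K_u$ is zero. By Assumption B.3 its positive and negative parts coincide, so it vanishes. Hence $e=0$, which proves the claim.

Thus $\widehat e=f-\widehat a-\widehat\kappa*f$ tends uniformly to zero in probability. Since $f-\widehat f=\widehat e+\widehat\kappa*(f-\widehat f)$, Gronwall's inequality gives
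$$\sup_{[0,T_0]}|f-\widehat f|\le\exp(LT_0)\sup_{[0,T_0]}|\widehat e| .$$
This proves part 2.

Two models with the same data distribution admit a common bound $L$. By part 2, they have the same $f$ on $[0,T_0]$, and hence the same $\lambda$ and the same $\kappa_0$ on that interval. The identity preceding (4) gives
$$H_d-\int_0^{T_0}\kappa_0(v)H_{d+v}\,dv=f(0)\int_d^{T_0}k_u\,du .$$
This determines $k_u$ almost everywhere. Since $K_\infty=Q_{T^*}/p$ and $K_-=Q_-/q$, part 1 follows.

For part 3, let $\sigma$ be a smooth increasing diffeomorphism of $[0,\infty)$ that fixes $\delta$ and $T^*$. Replace $f(u)$ by $f(\sigma(u))\sigma'(u)$ and $K_u$ by $K_{\sigma(u)}$. The assumptions and the law of $(Z,M_0)$ are unchanged. The incidence is multiplied by $\sigma'(0)$, which can be any positive number. ∎

## S2 Proof of Theorem 2

Constants below depend only on $(s,R,L)$. Put
$$b=N^{-1/(2s+1)},\quad c_0=2LR^2,\quad \Lambda=2(\ell+1)!\,(2c_0)^{2\ell(\ell+1)+1},\quad v_0=c_0\Lambda^{\ell+1}.$$
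Let $D=b$ with probability $1/2$, and otherwise let $D$ be uniform on $[0,v_0b]$. The estimator will be truncated to $[0,L^2]$, which contains $\lambda$. We may therefore assume that $N$ is large, and in particular that $v_0b<1$.

### S2.1 Thresholds

Set aside $N'=\lfloor N/2\rfloor$ subjects. For $j=0,\dots,\ell$, put $x_j=\Lambda^{j+1}b$. Let $y_j$ be the $\lceil N'x_j\rceil$-th smallest first reading among the HIV-positive subjects set aside.

By Assumption C.1, a reading below $\chi\{x_j/(2LR)\}$ requires $U<x_j/(2L)$. The expected number of such readings is thus at most $N'x_j/2$. Every subject with $U\le2Lx_j$ reads at most $\chi(2LRx_j)$, and the expected number of these subjects is at least $2N'x_j$. By Chebyshev's inequality, outside an event of probability $O\{1/(Nb)\}$,
$$\chi\{x_j/(2LR)\}\le y_j\le\chi(2LRx_j)\quad\text{for all }j.$$

Condition on thresholds satisfying these bounds. Put $h_j(y)=I(y\le y_j)$ and $\phi_j(u)=K_u(h_j)$. Then
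$$\phi_j(u)=1\ \text{ for }u\le x_j/c_0,\qquad \phi_j(u)=0\ \text{ for }u>c_0x_j.\tag{S2}$$
In particular, $\phi_j=1$ on $[0,b]$ and $\phi_j=0$ beyond $v_0b$.

### S2.2 The Linear System

Let $\Delta_j(d)=\{Q_d(h_j)-Q_{d+b}(h_j)\}/b$. Define a matrix $B$, indexed by $0\le j,i\le\ell$, by
$$B_{j0}=1,\qquad B_{ji}=\int_0^\infty iv^{i-1}\Delta_j(bv)\,dv\quad(i\ge1).$$

Take $\kappa(v)=\sum_{i=1}^\ell\kappa_i\,iv^{i-1}$, and replace $f$ by its Taylor polynomial of degree $\ell$. The coefficient of $u^i$ in $\kappa*f$ is then $\kappa_if(0)$ plus a linear combination of $\kappa_1,\dots,\kappa_{i-1}$. Since $f(0)\ge1/L$, we can choose bounded $\kappa_i$ recursively so that $e=f-f(0)-\kappa*f$ satisfies $|e(u)|\le Cu^s$ on $[0,1]$.

Apply (4) with $x=b$ and use (S2). This gives
$$\Delta_j(0)=\sum_{i=0}^\ell B_{ji}\theta_i+O(b^s),\qquad\theta_0=f(0),\quad\theta_i=\kappa_ib^i\ \ (i\ge1).\tag{S3}$$

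We now show that $\|B^{-1}\|\le C$. Uniformly in $v$,
$$\Delta_j(bv)=f(0)\bar\phi_j(v)+O(b^{\min(s,1)}),\qquad\bar\phi_j(v)=\int_v^{v+1}\phi_j(bw)\,dw,$$
and $\Delta_j(bv)=\bar\phi_j(v)=0$ for $v>v_0$. By (S2), $\bar\phi_j\in[0,1]$ equals 1 up to $\Lambda^{j+1}/(2c_0)$ and vanishes beyond $c_0\Lambda^{j+1}$. It follows that
$$B=\big(\gamma_{ji}\Lambda^{(j+1)i}\big)\,\mathrm{diag}\{1,f(0),\dots,f(0)\}+o(1),\qquad(2c_0)^{-\ell}\le\gamma_{ji}\le(2c_0)^\ell,$$
where the $o(1)$ is uniform over $\mathcal P$.

Expand the determinant of the first factor. Every permutation $\pi$ other than the identity has $\sum_j(j+1)\pi(j)\le\sum_j(j+1)j-1$. Its term is therefore at most $(2c_0)^{2\ell(\ell+1)}/\Lambda$ times the diagonal term. By the choice of $\Lambda$, the determinant is at least half the diagonal term. The entries are bounded and $f(0)\ge 1/L$, so $\|B^{-1}\|\le C$.

### S2.3 Risk Bounds

Let $w_i(v)=iv^{i-1}-i(v-1)^{i-1}I(v>1)$. Then $B_{ji}=b^{-1}\int_0^{v_0}w_i(v)Q_{bv}(h_j)\,dv$ for $i\ge1$. On the remaining subjects, estimate $\Delta_j(0)$ and $B_{ji}$ by the sample means of
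$$\frac{1-Z}{b}\{h_j(M_0)-2I(D=b)h_j(M_D)\}\quad\text{and}\quad\frac{2v_0(1-Z)}{b}I(D\ne b)\,w_i(D/b)\,h_j(M_D).$$
These estimates are unbiased. Each summand is $O(1/b)$ and vanishes unless $U\le v_0b$, an event of probability $O(b)$. Each estimate thus has variance $O\{1/(Nb)\}$.

Put $\widehat\theta=\widehat B^{-1}\widehat\Delta(0)$, and let $\widehat\lambda$ be $\widehat\theta_0/\max(\widehat q,1/L)$ truncated to $[0,L^2]$. Set $\widehat\lambda=0$ if any step is undefined. By Chebyshev's inequality, $\|\widehat B^{-1}\|\le2C$ outside an event of probability $O\{1/(Nb)\}$. By (S3),
$$\widehat\theta-\theta=\widehat B^{-1}\big[\{\widehat\Delta(0)-\Delta(0)\}+(B-\widehat B)\theta+O(b^s)\big].$$
Adding the exceptional events and the error in $\widehat q$ gives
$$E(\widehat\lambda-\lambda)^2\le C\{b^{2s}+1/(Nb)\}=2CN^{-2s/(2s+1)}.$$

The lower bound is the standard two-point argument. Fix a test satisfying Assumptions A and C.1. Take $q=1/4$, and $f_0=1/4$ on $[0,1]$ with mass $1/2$ beyond 1. On $[0,1]$ let $f_1(u)=f_0(u)+\epsilon b^sw(u/b)$, where $w\ge0$ is smooth, $w(0)=1$ and $w=0$ beyond 1. Remove the added mass proportionally from the tail.

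For a small fixed $\epsilon$, both functions satisfy Assumption C.2. Their incidences differ by $4\epsilon b^s$. The $\chi^2$ divergence between the two laws of $(Z,U)$ is $O(b^{2s+1})=O(1/N)$, and the readings have the same conditional law given $(Z,U)$. The $N$-sample divergence is therefore bounded. Le Cam's two-point bound (Tsybakov, 2009, Chapter 2) gives a maximum risk of at least $cb^{2s}$. ∎

## S3 Proof of Theorem 3

### S3.1 The Efficiency Bound

We use Theorem 25.21 of van der Vaart (1998). It states that if a parameter is differentiable relative to a tangent set that is a convex cone, with efficient influence function $\psi$, then $\mathcal N(0,E\psi^2)$ is a local asymptotic minimax lower bound for subconvex losses. One-sided submodels are allowed.

**Step 1: representation by paths.** For $0\le k<n$, let $P_k$ be the law of $(M_0,M_\delta)$ given $k\delta\le U<(k+1)\delta$. By Assumption D.1, the conditional law of $U-k\delta$ is the same for all $k$. By Assumption A, $P_k$ therefore has marginals $\nu_k$ and $\nu_{k+1}$, for one sequence $\nu_0,\dots,\nu_n$. Here $\nu_0=K_-$, and $\nu_n$ is the point mass at $\circ$.

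Let $\Pi$ be the law of the inhomogeneous Markov chain $X_0,\dots,X_n$ whose consecutive pairs have laws $P_k$. This chain is only a device; the true biomarker process need not be Markov.

Write a function $\psi$ of one observation as $\psi_-(M_0)$ when $Z=1$ and $\psi_+(M_0,M_\delta)$ when $Z=0$. Its mean under the data distribution $P$ is
$$P\psi=q\,\Pi W+\Big(1-q-q\eta\sum_{k<n}r^k\Big)\psi_+(\circ,\circ),\qquad W=\psi_-(X_0)+\eta\sum_{k<n}r^k\psi_+(X_k,X_{k+1}).\tag{S4}$$
The coefficient of $\psi_+(\circ,\circ)$ is $\int_{T^*}^\infty f>0$.

Conversely, take any law of paths with $X_n=\circ$ and any nearby $(q,\eta,r)$. Give a subject of duration $u<T^*$ the pair $(X_k,X_{k+1})$ with $k=\lfloor u/\delta\rfloor$, and give an HIV-negative subject the reading $X_0$. This construction satisfies Assumptions A, B.1, D.1 and D.2, and its data distribution is given by (S4).

**Step 2: a tangent cone.** Let $\Gamma$ be a finite measure on paths with $X_n=\circ$. Call it *dominated* if its $X_0$-marginal is at most a constant times $\nu_0$, and each of its consecutive-pair marginals is at most a constant times the HIV-positive part of $P$. The measure $\Pi$ is dominated, and so is any restriction of a dominated measure.

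For small $\epsilon\ge0$, consider the submodel
$$(q+\epsilon\dot q,\ \eta+\epsilon\dot\eta,\ r+\epsilon\dot r),\qquad\Pi_\epsilon=\{1-\epsilon\Gamma(1)\}\Pi+\epsilon\Gamma,$$
with $\Gamma$ dominated and $\Gamma(1)$ its total mass. Assumption D.3 persists for small $\epsilon$. By (S4), $dP_\epsilon/dP=1+\epsilon S+O(\epsilon^2)$ uniformly, with a bounded score $S$. The score is linear in $(\dot q,\dot\eta,\dot r,\Gamma)$, so the scores form a convex cone.

Let $h\in L^2(Q_-+Q_0+Q_\delta)$ with $h(\circ)=0$. For $\psi=m_h$, the sum $W$ telescopes to zero. Thus $P_\epsilon m_h(\eta+\epsilon\dot\eta,r+\epsilon\dot r)=0$, and differentiating gives
$$E(m_hS)=\dot\eta\,Q_-(h)+\dot r\,Q_\delta(h).\tag{S5}$$
The derivative of $\lambda=\eta/g(r)$ is $\dot\eta/g-\dot r\lambda g'/g$. So $m_h$ is an influence function for $\lambda$ exactly when $h$ satisfies the constraints in (7). Such an $h$ exists by Assumption D.3.

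Hence $\lambda$ is differentiable. Its efficient influence function $\psi$ is the projection of any such $m_h$ on the closed span of the scores. In particular $P\psi=0$ and $E\psi^2\le V$. It remains to show that $\psi$ itself has the form $m_h$.

**Step 3: $\psi$ sums to zero along paths.** Varying $q$ alone does not change $\lambda$, so the derivative of $P\psi$ in $q$ is zero. By (S4), $P\psi-\psi_+(\circ,\circ)$ is proportional to $q$. Together with $P\psi=0$, this gives $\psi_+(\circ,\circ)=0$, and then $\Pi W=0$.

Varying $\Pi$ alone does not change $\lambda$ either, so $\Gamma W=0$ for every dominated $\Gamma$. Apply this to the restrictions of $\Gamma$ to $\{W>0\}$ and $\{W<0\}$. We obtain
$$W=0\quad\Gamma\text{-almost everywhere, for every dominated }\Gamma.\tag{S6}$$

**Step 4: one potential for each duration.** Let $F_k=\sum_{j=k}^{n-1}r^{j-k}\psi_+(X_j,X_{j+1})$, with $F_n=0$. By (S6) with $\Gamma=\Pi$, $F_k$ is almost surely a function of $X_0,\dots,X_k$. It therefore equals its conditional expectation given these variables. By the Markov property, $F_k=h_k(X_k)$ for some $h_k\in L^2(\nu_k)$, with $h_n=0$. Consequently, $\Pi$-almost surely,
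$$\psi_-(X_0)=-\eta h_0(X_0),\qquad\psi_+(X_k,X_{k+1})=h_k(X_k)-rh_{k+1}(X_{k+1}).\tag{S7}$$

**Step 5: the potentials agree.** Fix $0\le i<j\le n$, and construct a measure $\Gamma$ as follows.

1. Draw $y$ from the minimum $\nu_i\wedge\nu_j$ of the two measures.
2. Draw $(X_0,\dots,X_i)$ from $\Pi$ given $X_i=y$.
3. Continue with an independent copy of $(X_{j+1},\dots,X_n)$, drawn from $\Pi$ given $X_j=y$.
4. Fill the remaining $j-i$ places with $\circ$.

The spliced path is mature by step $n$ because $i<j$. The law of each of the two segments is bounded by its law under $\Pi$, and $P$ has an atom at $(\circ,\circ)$. So $\Gamma$ is dominated, and (S7) applies to both segments.

The terms of $W$ up to the splice sum to $-\eta r^ih_i(y)$. The later terms sum to $\eta r^ih_j(y)$. By (S6), $h_i=h_j$ almost everywhere for $\nu_i\wedge\nu_j$.

Take densities of the $\nu_k$ with respect to $\sum_k\nu_k$. Define $h(y)=h_k(y)$ for the largest $k$ whose density is positive at $y$. Then $h=h_k$ $\nu_k$-almost everywhere for every $k$. Also $h(\circ)=0$ and $h\in L^2(Q_-+Q_0+Q_\delta)$.

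By (S7), $\psi=m_h$. By (S5), $h$ satisfies the constraints in (7). Thus $E\psi^2=V$, which proves part 1.

### S3.2 An Efficient Estimator

Consider the simple functions that vanish at $\circ$, take rational values in $[-1,1]$, and are measurable for the algebra generated by rational boxes. Enumerate all pairs of such functions as $H_1,H_2,\dots$.

Let $B_j$ be the $2\times2$ matrix with rows $(Q_-(h),Q_\delta(h))$, for the two functions $h$ in $H_j$. If $B_j$ is invertible, exactly one linear combination $h^{(j)}$ of the pair satisfies the constraints in (7). Put $V_j=Em_{h^{(j)}}^2\ge V$.

We have $\inf_jV_j=V$. To see this, pair the minimizer in (7) with a function having $Q_-(h)=0$ and $Q_\delta(h)=1$. The matrix of this pair is invertible. Multiples of the $H_j$ approximate the pair in $L^2$, and the associated variance is continuous there.

Set aside $\lfloor\sqrt N\rfloor$ subjects as a pilot sample. For each $j\le\log N$ with $|\det\widehat B_j|\ge1/\log N$, solve the two estimating equations on the pilot. If the solution has $\widehat r>0$, compute the plug-in estimate $\widehat V_j$ of $V_j$. Let $\hat\jmath$ minimize $\widehat V_j$.

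Now solve the equations for $H_{\hat\jmath}$ on the remaining subjects, and put $\widehat\lambda=\widehat\eta/g(\widehat r)$. Set $\widehat\lambda=0$ if any step is undefined.

The pilot calculations involve $O(\log N)$ sample means of variables bounded by 1. By Chebyshev's inequality, all of them are within $N^{-1/5}$ of their expectations with probability tending to one. On this event, every eligible $j$ has $|\det B_j|\ge1/(2\log N)$. Moreover, uniformly over eligible $j$,
$$|\widehat V_j-V_j|\le N^{-1/5}(\log N)^C\to0.$$
Every fixed $j$ with invertible $B_j$ is eventually eligible. Hence both $V_{\hat\jmath}$ and $\widehat V_{\hat\jmath}$ tend to $V$ in probability.

Since $\psi$ is the projection of $m_{h^{(\hat\jmath)}}$, conditionally on the pilot we have
$$E(m_{h^{(\hat\jmath)}}-\psi)^2=V_{\hat\jmath}-V\to0.\tag{S8}$$

Let $\mathbb P$ be the empirical measure of the remaining subjects. The estimating equations are linear, so
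$$(\widehat\eta-\eta,\ \widehat r-r)^\top=\widehat B_{\hat\jmath}^{-1}\,\mathbb P\,m_{H_{\hat\jmath}}(\eta,r),$$
where $\widehat B_{\hat\jmath}$ is now computed from $\mathbb P$. Given the pilot, the sample means have errors $O_P(N^{-1/2})$, and $\|B_{\hat\jmath}^{-1}\|=O(\log N)$. A Taylor expansion of $\eta/g(r)$, followed by (S8), gives
$$\widehat\lambda-\lambda=\mathbb P\,m_{h^{(\hat\jmath)}}+O_P\{(\log N)^C/N\}=\mathbb P\psi+o_P(N^{-1/2}).$$
The pilot is a vanishing fraction of the sample, so part 2 follows.

If $r$ is known, set $\dot r=0$ in Section S3.1. In Section S3.2, replace pairs by single functions and $B_j$ by the scalar $Q_-(h)$. The arguments are otherwise unchanged. ∎
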